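\documentclass{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\varepsilon}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\Ad}{Ad}

\title[Sharp Strichartz estimates on compact symmetric spaces]{Sharp Strichartz estimates for the Schr\"odinger flow on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp $L^p$ Strichartz exponents on compact symmetric spaces of dimension $d$ and rank $r\ge2$ with rational metrics, under two hypotheses. No factor of rank one may carry more than half of the root multiplicities, and in each irreducible factor of higher rank the spectrum of the data must stay away from the chamber walls. The scale-invariant estimate then holds for $p>2+\frac8{d+r}$ and fails for $p<2+\frac8{d+r}$. On products of rank-one spaces and tori there is no condition on the data; for instance, the threshold is $10/3$ on $\mathbb S^2\times\mathbb S^2$ and $3$ on $\mathbb S^3\times \mathbb S^3$. The proof transfers the Bourgain--Demeter estimate from the maximal torus to the whole space, and uses no character formula.
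\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $d$ with Laplace--Beltrami operator $\Delta$, and let $I$ be a bounded time interval. We ask for which $s$ the Schr\"odinger flow satisfies
\begin{equation}\label{Str}
\|e^{it\Delta}f\|_{L^p(I\times M)}\le C\|f\|_{H^s(M)},\qquad 2\le p<\infty .
\end{equation}
Solutions that focus at a point force $s\ge\frac d2-\frac{d+2}p$. In the case of equality, \eqref{Str} is called \emph{scale-invariant}. Such estimates are the usual starting point for nonlinear Schr\"odinger equations at critical regularity. They involve times far beyond the reach of semiclassical parametrices, and so they depend on the global geometry.

On every $M$, Burq, G\'erard and Tzvetkov \cite{BGT04} proved \eqref{Str} for $p=2+\frac4d$ and $s=\frac1p$, which is not scale-invariant. The best exponent is known on two families. On flat tori the scale-invariant range is $p>2+\frac4d$, by Bourgain \cite{Bou93} and Bourgain and Demeter \cite{BD15}; the $\e$-loss was removed in \cite{KV16} for rectangular tori and in \cite{Zha20} for rational ones. On spheres and Zoll manifolds, following work of Herr \cite{Her13}, Huang and Sogge \cite{HS25} found the best exponent for every $p$ up to an $\e$-loss. These families contain the compact symmetric spaces of rank $d$ and of rank $1$.

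Much less is known for intermediate rank $r$. Zhang proved the scale-invariant estimate for $p\ge2+\frac8r$ on compact Lie groups \cite{Zha20}, and then on compact symmetric spaces \cite{Zha21}. He improved the range on semisimple groups \cite{Zha23} and on products of odd-dimensional spheres \cite{Zha23b}; on groups the threshold obtained still exceeds $2+\frac4r$. The bilinear estimates of \cite{Zha21,Zha25} reach $p=4$ on many products of spheres. It is observed in \cite{Zha23} that Gaussian beams rule out the torus range $p>2+\frac4d$, and the optimal bound is left there as an open question. On $\mathbb S^2\times\mathbb S^2$, it is asked in \cite{Zha25} whether any $p<4$ is possible.

We show that focusing solutions and Gaussian beams are the only obstructions, so that the threshold is
\[
p_c=2+\frac8{d+r},
\]
under the two hypotheses described in the abstract. The first is automatic on irreducible spaces of higher rank. The second is vacuous on products of rank-one spaces and tori. Elsewhere it is the regularity assumption under which sharp joint eigenfunction bounds are proved by Marshall \cite{Mar16} and by Harris, Hou and Huang \cite{HHH26}. We do not remove it.

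The method is a transference. We write each piece of the Schr\"odinger kernel as an average, over all maximal flats, of a convolution operator on the flat. This operator acts on functions that have been averaged across a thin tube around the flat, and the torus estimate of \cite{BD15} applies to it. To integrate over the flats we interpolate between two bilinear estimates. The $L^1$ estimate says that two points in regular position lie on essentially one flat. The $L^2$ estimate says that tubes in different directions see different frequencies. With the right tube widths, the interpolation loses no power of the frequency.

Several ingredients come from earlier work. Splitting kernels according to the distance from the walls goes back to \cite{Mar16,Zha20,Zha23}. The $L^1$ estimate is in the spirit of the Blaschke--Petkantschin formulas used for $k$-plane transforms \cite{Dru84}. In rank one, \cite{HS25} reaches the one-dimensional torus by a different route, through bilinear oscillatory integral estimates. Our removal of the $\e$-loss follows the scheme of \cite{Bou93,KV16}.

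\section{Statement of the Main Theorem}

\subsection{Rational Metric and Regular Spectrum}
Every compact symmetric space has a finite Riemannian cover
\begin{equation}\label{M}
M=M_0\times M_1\times\dots\times M_\ell ,
\end{equation}
where $M_0$ is a flat torus (possibly a point) and the other $M_j$ are simply connected and irreducible of compact type. Upper bounds descend from a cover by pullback, so we work with \eqref{M}. As the flat case is known, we assume $\ell\ge1$. Write $d_j,r_j$ for the dimension and rank of $M_j$.

Fix a Cartan subspace $\fa=\bigoplus\fa_j$, identified with its dual, and positive restricted roots $\Sigma^+=\bigcup\Sigma_j^+$ with multiplicities $m_\alpha$. Put
\[
\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad m=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha=\frac{d-r}2,\qquad \kappa=\max_{\alpha}\,(m_\alpha+m_{2\alpha}).
\]
The joint eigenspaces $\mathcal H_\lambda\subset L^2(M)$ of the invariant differential operators are indexed by the dominant elements $\lambda=(\lambda_0,\dots,\lambda_\ell)\in\Lambda^+$ of a lattice $\Lambda\subset\fa$. On $\mathcal H_\lambda$ we have $-\Delta=n_\lambda:=|\lambda+\rho|^2-|\rho|^2$.

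\begin{defn}
The metric is \emph{rational} if, up to a common factor, all inner products of elements of $\Lambda$ are rational. The space $M$ is \emph{balanced} if $\kappa\le m$.
\end{defn}

This is the notion of rationality used in \cite{Zha20}, and it includes the Killing metrics. After rescaling we assume $\langle\lambda,\mu\rangle,\langle\lambda,\rho\rangle\in\Z$ for $\lambda,\mu\in\Lambda$. Then time may be taken in $\T=\mathbb R/2\pi\Z$.

In an irreducible factor of higher rank, every root has a Weyl conjugate not proportional to it. Hence $M$ is balanced exactly when $2(d_j-1)\le d-r$ for each factor $M_j$, $j\ge1$, of rank one.

\begin{defn}
For each $j\ge1$ fix a closed cone $\mathcal C_j\subset\fa_j$ with nonempty interior that lies, apart from its vertex, in the open Weyl chamber. A function is \emph{regular} if its component in $\mathcal H_\lambda$ vanishes unless $\lambda_j\in\mathcal C_j$ for all $j\ge1$.
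\end{defn}

If $r_j=1$, then $\mathcal C_j$ is the whole closed chamber, and no condition is imposed in that factor.

\subsection{Main Theorem}
Let
\[
\sigma(p)=\max\Big\{\frac{d-r}2\Big(\frac12-\frac1p\Big),\ \frac d2-\frac{d+2}p\Big\}.
\]
The two expressions agree at $p=p_c$, and the second is the larger for $p>p_c$.

\begin{thm}\label{Main}
Let $M$ be balanced, of rank $r\ge2$, with a rational metric.\\
(i) For $p_c<p<\infty$, the scale-invariant estimate \eqref{Str} holds for all regular $f$.\\
(ii) For $2\le p\le p_c$ and $s>\sigma(p)$, \eqref{Str} holds for all regular $f$.\\
(iii) For $p\ge2$ and $s<\sigma(p)$, \eqref{Str} fails for regular $f$.
\end{thm}

\begin{cor}
Let $M$ be a balanced product of rank-one spaces and a torus, with a rational metric. Then, for arbitrary data, the infimum of the exponents $s$ in \eqref{Str} is $\sigma(p)$. The scale-invariant estimate holds for $p>p_c$ and fails for $p<p_c$.
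\end{cor}

For example, $p_c=2+\frac4{n+1}$ on $\mathbb S^n\times\mathbb S^n$, and $p_c=2+\frac8{3k}$ on $(\mathbb S^2)^k$, $k\ge2$. On the Grassmannian of $r$-planes in $\mathbb R^n$, $2\le r\le n/2$, the threshold for regular data is $2+\frac8{r(n-r+1)}$, compared with the exponent $2+\frac8r$ of \cite{Zha21}.

Without balance, the proof still gives the best exponent outside an interval.

\begin{thm}\label{Unbal}
Let $r\ge2$ and $\kappa>m$, with a rational metric. If $p\le2+\frac4{r+\kappa}$ or $p\ge2+\frac4{d-\kappa}$, then \eqref{Str} holds for regular $f$ when $s>\sigma(p)$ and fails when $s<\sigma(p)$.
\end{thm}

\begin{rem}
Some hypothesis of balance is needed in Theorem \ref{Main}; see Example \ref{ex}. Regularity is used in Lemma \ref{proj} and Proposition \ref{tube}(iii), whose constants depend on the cones. We make no claim about the remaining data on irreducible factors of higher rank, nor about the scale-invariant estimate at $p=p_c$.
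\end{rem}

\subsection{Organization of the Paper}
Section \ref{s3} localizes in frequency, and Section \ref{s4} collects background. In Section \ref{s5} we decompose the kernel, state the key estimate, and deduce the upper bounds with an $\e$-loss. Section \ref{s6} removes the loss. The key estimate is proved in Section \ref{s7}, and the lower bounds in Section \ref{s8}.

We use the following conventions.
\begin{itemize}
\item $\nu=\frac12-\frac1p$, and $p'$ is the dual exponent. Thus $\frac d2-\frac{d+2}p=(d+2)\nu-1$, and $p=p_c$ means $\nu=\frac1{r+m+2}$.
\item $\e>0$ is small. The constant $C$ in $N^{C\e}$ does not depend on $\e$; implicit constants may.
\item A quantity is \emph{negligible} if it is $O(N^{-C_0})$, where $C_0$ can be made as large as we wish.
\end{itemize}

\section{First Reductions}\label{s3}

By the Littlewood--Paley inequality \cite[Corollary 2.3]{BGT04}, it suffices to bound $\|e^{it\Delta}f\|_{L^p(\T\times M)}$ by the appropriate power of $N$, for regular $f$ with $\|f\|_2=1$ and spectrum in $\{|\lambda|\le N\}$. We may assume $N$ large.

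Fix a large dyadic number $N_*$ and split $f$ further. For each $j\ge1$, either $N_j\le|\lambda_j|<2N_j$ with $N_j\in[N_*,N]$ dyadic, or $|\lambda_j|<N_*$, in which case we set $N_j=1$. There are $O(\log^\ell N)$ pieces, and \emph{from now on $f$ denotes one of them}. Set
\[
N_0=N,\qquad N_\alpha=N_j\ \ (\alpha\in\Sigma_j^+),\qquad \bN=\prod_{\alpha\in\Sigma^+}N_\alpha^{m_\alpha}\le N^{2m}.
\]

\begin{lem}\label{proj}
There is an operator $P=\bigotimes_j P_j$, acting on $\mathcal H_\lambda$ by a real scalar $\varphi(\lambda)=\prod\varphi_j(\lambda_j)$, with the following properties.\\
(i) $Pf=f$, and $P$ is bounded on $L^q(M)$, $1\le q\le\infty$, uniformly in the $N_j$.\\
(ii) $\varphi_j$ is a smooth function supported in $|\lambda_j|\lesssim N_j$, with derivatives of order $n$ of size $O(N_j^{-n})$. If $j\ge1$ and $N_j>1$, then $\langle\lambda_j,\alpha\rangle\asymp N_j$ on its support for all $\alpha\in\Sigma_j^+$.
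\end{lem}

The lemma is proved in Section \ref{s43}. Call $\lambda\in\Lambda^+$ \emph{admissible} if $\varphi(\lambda)\ne0$. By Weyl's dimension formula, $d_\lambda=\dim\mathcal H_\lambda$ is a product of polynomials of degree $d_j-r_j$ in the $\lambda_j$. So $d_\lambda\lesssim\bN$ for admissible $\lambda$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
\|e^{it\Delta}f\|_\infty\lesssim N^{d/2}\prod_{j\ge1}(N_j/N)^{d_j/2}.
\end{equation}

\section{Preliminaries on harmonic analysis on compact symmetric spaces}\label{s4}

For Sections \ref{s41} and \ref{s42} see \cite[Chapter VII]{Hel78} and \cite[Chapters I, IV, V]{Hel84}.

\subsection{Roots and the Alcove}\label{s41}
Write $M=U/K$, with base point $o$, where $U$ is the product of $M_0$ and a simply connected semisimple group, and $K$ is connected. Then $\fu=\fk\oplus\fp$, with
\[
\fk=\fm\oplus\bigoplus_{\alpha\in\Sigma^+}\fk_\alpha,\qquad \fp=\fa\oplus\fa^\perp,\qquad \fa^\perp=\bigoplus_{\alpha\in\Sigma^+}\fp_\alpha,\qquad \dim\fk_\alpha=\dim\fp_\alpha=m_\alpha .
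\]
Put $\fu_{\pm\alpha}=\fk_\alpha\oplus\fp_\alpha$ and $\fu_0=\fm\oplus\fa$. Then $[\fu_\alpha,\fu_\beta]\subset\fu_{\alpha+\beta}+\fu_{\alpha-\beta}$. For $h\in\fa$, the map $\Ad(e^h)$ is trivial on $\fu_0$ and rotates $\fk_\alpha$ towards $\fp_\alpha$ through the angle $\alpha(h)$.

The maximal torus is $A=\fa/\Gamma$, where $\Gamma=\{h:\Lambda(h)\subset2\pi\Z\}$. Let $W$ be the Weyl group. For $j\ge1$, the alcove $\mathcal Q_j\subset\fa_j$ is the simplex on which the simple roots and $\pi-\tilde\alpha_j$ are positive, $\tilde\alpha_j$ being the highest root. Put $\mathcal Q=M_0\times\prod\mathcal Q_j$. With $dh$ suitably normalized, every $K$-biinvariant $F$ satisfies
\begin{equation}\label{int}
\int_UF\,dg=\int_{\mathcal Q}F(e^h)J(h)\,dh,\qquad J(h)=\prod_{\alpha\in\Sigma^+}|\sin\alpha(h)|^{m_\alpha}.
\end{equation}

\subsection{Spherical Functions}\label{s42}
Let $\pi_\lambda$ be the spherical representation of highest weight $\lambda$, with unit $K$-fixed vector $v_\lambda$ and unit highest weight vector $v_\lambda^+$. The space $\mathcal H_\lambda$ consists of the functions $go\mapsto\langle\pi_\lambda(g)v_\lambda,v\rangle$. The spherical function is $\phi_\lambda(g)=\langle\pi_\lambda(g)v_\lambda,v_\lambda\rangle$, and we write $\phi_\lambda(h)$ for $\phi_\lambda(e^h)$. On $\fa$ it is a convex combination of characters $e^{i\mu(h)}$ with $\mu\in\Lambda\cap\operatorname{conv}(W\lambda)$. The spherical mean
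\[
\mathcal A_hF(go)=\int_KF(gke^ho)\,dk
\]
is a contraction on each $L^q(M)$ and acts on $\mathcal H_\lambda$ by $\phi_\lambda(h)$.

The \emph{Gaussian beam} $\psi_\lambda(g)=\langle\pi_\lambda(g)v_\lambda,v^+_\lambda\rangle/\langle v_\lambda,v^+_\lambda\rangle$ satisfies
\begin{equation}\label{beam}
\phi_\lambda(g)=\int_K\psi_\lambda(kg)\,dk,\qquad\psi_{\lambda+\mu}=\psi_\lambda\psi_\mu .
\end{equation}
Its differential at the identity is $i\langle\lambda,\cdot\rangle$. Writing $\lambda$ in terms of the fundamental weights, we obtain for small $X,X'\in\fp_{\mathbb C}$
\begin{equation}\label{taylor}
\psi_\lambda(ke^{-X}e^{X'})=\exp\big(i\langle\Ad(k^{-1})\lambda,X'-X\rangle+R\big),\qquad |R|\lesssim|\lambda|(|X|^2+|X'|^2),
\end{equation}
with $R$ holomorphic in $(X,X')$.

We also need the Cherednik operators on trigonometric polynomials on $A$,
\[
T_\xi=-i\partial_\xi+\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(\xi)\frac{1-s_\alpha}{1-e^{-2i\alpha}}-\rho(\xi),\qquad\xi\in\fa,
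\]
where $s_\alpha$ is the reflection in $\alpha$. They commute, and for every $W$-invariant polynomial $q$,
\begin{equation}\label{cher}
q(T)\phi_\lambda=q(\lambda+\rho)\phi_\lambda .
\end{equation}
See \cite[Section 2]{Opd95}, and \cite[Part I]{HS94} for the identification of $\phi_\lambda$ with a Jacobi polynomial.

\subsection{Proof of Lemma \ref{proj}}\label{s43}
On $M_0$ take a smooth Fourier cutoff at scale $N$. For $j\ge1$, extend $\fa_j$ to a Cartan subalgebra $\mathfrak t$ of $\fu_j$ with a compatible ordering, and let $\rho'$ be its Weyl vector. The formulas of Weyl and Harish-Chandra give Kirillov's formula
\[
\mathsf j(X)\operatorname{tr}\pi_\lambda(e^X)=d_\lambda\int_{U_j}e^{i\langle\Ad(g)(\lambda+\rho'),X\rangle}dg,
\]
where $\mathsf j$ is $\Ad$-invariant and $|\mathsf j|\le1$. Let $\Phi\in C_c^\infty(\fu_j)$ be real and $\Ad$-invariant, and write $\Phi(\xi/N_j)=\int b(X)e^{i\langle\xi,X\rangle}dX$. As in \cite{DW93}, the operator
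\[
P_jF(x)=\int b(X)\mathsf j(X)F(e^Xx)\,dX
\]
has $L^q$ norm at most $\|b\|_1\lesssim1$, and it acts on $\mathcal H_{\lambda_j}$ by $\Phi((\lambda_j+\rho')/N_j)$.

If $N_j=1$, take $\Phi=1$ on a large ball. Otherwise take $\Phi=1$ near the orbit of $\mathcal C_j\cap\{1\le|\xi|\le2\}$, with support in a small neighbourhood of that orbit. The closed chamber of $\fa_j$ lies in that of $\mathfrak t$, and the distance between two orbits is the distance between their dominant elements. Hence, if $N_*$ is large, (i) and (ii) hold for $\varphi_j(\lambda_j)=\Phi((\lambda_j+\rho')/N_j)$, extended by zero outside the chamber when $N_j>1$. \qed

\subsection{Three Known Estimates}
The theorem of Bourgain and Demeter \cite{BD15} gives
\begin{equation}\label{BD}
\Big\|\sum_{\mu\in\Lambda,\ |\mu|\lesssim N}c_\mu e^{i\mu(h)-it|\mu|^2}\Big\|_{L^{2+4/r}(\T\times A)}\lesssim N^\e\|c\|_{\ell^2}.
\end{equation}

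Next, let $L$ be an integral lattice of rank $n$. Let $b$ be supported in $|\mu|\lesssim R$, with derivatives of order $k$ of size $O(R^{D-k})$. If $t=2\pi a/q+\beta$ with $(a,q)=1$, $q\le R$ and $|\beta|\le2\pi/(qR)$, then Weyl's inequality in the form \cite[Lemma 7.4]{Zha20} states that
\begin{equation}\label{Weyl}
\sup_y\Big|\sum_{\mu\in L}b(\mu)e^{i\mu(y)-it|\mu|^2}\Big|\lesssim R^{D+n}\big(q(1+R^2|\beta|)\big)^{-n/2}.
\end{equation}

Finally, on any compact manifold of dimension $n$ and for any bump function $\chi$, \cite[Lemma 2.5]{BGT04} and Bernstein's inequality give
\begin{equation}\label{BGT}
\|e^{i\beta\Delta}\chi(N^{-2}\Delta)\|_{L^1\to L^\infty}\lesssim N^n(1+N^2|\beta|)^{-n/2},\qquad|\beta|\le c/N .
\end{equation}

\section{The Schr\"odinger Kernel}\label{s5}

For a function $\gamma(t,h)$, define an operator on $\T\times M$ by
\[
\mathbf T_\gamma F(t)=\int_\T\int\gamma(t-t',h)\,\mathcal A_hF(t')\,dh\,dt' .
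\]
Let $Sf=e^{it\Delta}Pf$. By \eqref{int} and Schur orthogonality,
\[
SS^*=\mathbf T_{J\mathscr K1_{\mathcal Q}},\qquad\mathscr K(t,h)=\sum_{\lambda\in\Lambda^+}\varphi(\lambda)^2d_\lambda e^{-itn_\lambda}\overline{\phi_\lambda(h)} .
\]

\subsection{Boxes}
At each point of $\overline{\mathcal Q}_j$, one of the $r_j+1$ affine functions defining $\mathcal Q_j$ is $\gtrsim1$, and the other $r_j$ serve as coordinates. On $M_0$ use local affine coordinates with values in $[1,2]$ whose differentials form a basis of $\Lambda\cap\fa_0$. This covers $\overline{\mathcal Q}$ by finitely many charts with affine coordinates $y_1,\dots,y_r$. Their differentials form a basis of $\mathbb Q\Lambda$.

Fix a small $\tau>0$. A \emph{box} is a set
\[
\Omega=\{|y_i-\delta_i|\le\tau\delta_i,\ 1\le i\le r\},\qquad0<\delta_i\lesssim1,
\]
centred in (a slight enlargement of) a chart. Its concentric dilate $5\Omega$ lies in $\mathcal Q$ and embeds in $A$. Let $\delta_\alpha$ be the value of $|\sin\alpha|$ at its centre, and let $J_\Omega=\prod\delta_\alpha^{m_\alpha}$.

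Both $\alpha$ and $\pi-\alpha$ are nonnegative integer combinations of the affine functions defining the alcove. Therefore
\begin{equation}\label{box}
|\sin\alpha(h)|\asymp\delta_\alpha,\qquad|\alpha(h-h')|\lesssim\delta_\alpha\qquad(h,h'\in5\Omega).
\end{equation}
Suppose $\delta_1\le\delta_2\le\cdots$. For the same reason, $\delta_\alpha\gtrsim\delta_1$ always, and $\delta_\alpha\gtrsim\delta_2$ unless $\alpha$ is proportional to $dy_1$. Hence
\begin{equation}\label{Jlow}
J_\Omega\gtrsim\delta_1^{\kappa}\delta_2^{2m-\kappa}.
\end{equation}

Choose a partition of unity $\sum_\Omega\chi_\Omega=1$ on $\mathcal Q$, where $\chi_\Omega$ is supported in the box $\Omega$ and has bounded derivatives in the variables $y_i/\delta_i$. We can arrange that $O(\log^rN)$ of the boxes have all $\delta_i\ge N^{-3d}$.

Put $L_j=N^\e N_j$. We write $L_\alpha$, or $L_{(i)}$, for the $L_j$ of the factor to which $\alpha$, or $y_i$, belongs. The \emph{shifted box} $\bar\Omega$ has centre $\bar\delta_i=\delta_i+1/L_{(i)}$, so that $\bar\delta_\alpha\asymp\delta_\alpha+1/L_\alpha$. Number the coordinates so that $\bar\delta_1\le\bar\delta_2\le\cdots$, and write $\bar J=J_{\bar\Omega}$.

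\subsection{The Key Estimate}
The following theorem is proved in Section \ref{s7}.

\begin{thm}\label{Key}
Let $r\ge2$ and let $\Omega$ be a box.\\
(i) For admissible $\lambda$ and $h\in\Omega$, we have $|\phi_\lambda(h)|\lesssim N^{C\e}(\bN\bar J)^{-1/2}$.\\
(ii) For $2\le p\le2+\frac4r$,
\[
\|P\,\mathbf T_{\chi_\Omega J\mathscr K}\,P\|_{L^{p'}\to L^p}\lesssim N^{C\e}(\bN/\bar J)^{\nu}\,(\bar\delta_1\bar\delta_2)^{1-(r+2)\nu}.
\]
\end{thm}

Part (i) is a form of Marshall's bound for regular spherical functions \cite{Mar16}; we need it on the whole alcove, and it comes out of our proof. By continuity and affine Weyl symmetry, it gives
\begin{equation}\label{ptw}
|\phi_\lambda(h)|\lesssim N^{C\e}\prod_{\alpha\in\Sigma^+}(1+N_\alpha|\sin\alpha(h)|)^{-m_\alpha/2},\qquad h\in\fa .
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorems \ref{Main}(ii) and \ref{Unbal}]
Let $p\le2+\frac4r$. The boxes with some $\delta_i<N^{-3d}$ fill a set of measure $O(N^{-3d})$. They contribute $O(1)$ to the norm of $PSS^*P$, since $|\mathscr K|$ and $\|P\mathcal A_hP\|_{L^1\to L^\infty}$ are $O(N^d)$.

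For the other boxes, insert \eqref{Jlow} for $\bar\Omega$ into Theorem \ref{Key}(ii). The result is a monomial in $\bar\delta_1,\bar\delta_2$, and $N^{-1-\e}\le\bar\delta_1\le\bar\delta_2\lesssim1$. Up to $N^{C\e}$, it is largest at one of the points $(1,1)$, $(N^{-1},1)$, $(N^{-1},N^{-1})$. As $e^{it\Delta}f=PSf$, we get
\begin{equation}\label{three}
\|e^{it\Delta}f\|_{L^p}^2\lesssim N^{C\e}\max\big\{N^{2m\nu},\ N^{(d+2+\kappa)\nu-1},\ N^{2(d+2)\nu-2}\big\}.
\end{equation}
The larger of the two outer terms is $N^{2\sigma(p)}$. If $\kappa\le m$, the middle term is at most their geometric mean. In general, it is at most the first term if $p\le2+\frac4{r+\kappa}$, and at most the third if $p\ge2+\frac4{d-\kappa}$. Since $d-\kappa\ge r$, the range $p>2+\frac4r$ follows by interpolation with \eqref{sup}. Summing the pieces costs a logarithm.
\end{proof}

\section{The Stein--Tomas Argument}\label{s6}

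Here we deduce Theorem \ref{Main}(i). It suffices to show, for every $p>p_c$ and uniformly in the $N_j$, that
\begin{equation}\label{goal}
\|e^{it\Delta}f\|_{L^p(\T\times M)}\lesssim N^{\frac d2-\frac{d+2}p}.
\end{equation}
Indeed, interpolating \eqref{goal} at a smaller exponent with \eqref{sup} then gains a factor $\prod(N_j/N)^c$, and the pieces can be summed.

Fix $p_c<p_1<p$, and a small $\vartheta\in(0,\frac1{100})$ depending on $p_1$. If some $N_j<N^{1-\vartheta/10}$, then \eqref{goal} follows by interpolating \eqref{three} at $p_c$ with \eqref{sup}. So assume that all $N_j\ge N^{1-\vartheta/10}$. Define the major arcs
\[
\mathfrak M=\{t=2\pi a/q+\beta:\ (a,q)=1,\ q\le N^\vartheta,\ |\beta|\le N^{\vartheta-2}\}.
\]

\begin{prop}\label{arcs}
We have $e^{it\Delta}P^2=V(t)+E(t)$, where $\|E(t)\|_{L^1\to L^\infty}\lesssim N^{d-\vartheta/3}$ and $V(t)=0$ off $\mathfrak M$. On $\mathfrak M$, for $2\le p\le\infty$,
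\begin{equation}\label{V}
\|V(t)\|_{L^{p'}\to L^p}\lesssim q^{-1}N^{2d\nu}(1+N^2|\beta|)^{-d\nu}.
\end{equation}
\end{prop}

\begin{proof}
Primes refer to $M'=M_1\times\dots\times M_\ell$. Its rank is $r'\ge2$, because $M$ is balanced. We have $\mathscr K=\mathscr K_0\mathscr K'$ with $|\mathscr K_0|\lesssim N^{d_0}$. Let
\[
\mathcal Z=\{z\in A':\alpha(z)\in\pi\Z\text{ for all }\alpha\},
\]
a finite group. For $z\in\mathcal Z$, the element $e^z$ normalizes $K$. So $\pi_\lambda(e^z)v_\lambda$ is a multiple of $v_\lambda$, and pairing with $v_\lambda^+$ shows that the multiple is $e^{i\lambda(z)}$. Thus $\phi_\lambda(z+h)=e^{i\lambda(z)}\phi_\lambda(h)$.

If $\operatorname{dist}(h,\mathcal Z)\ge N^{-3/4}$, then some $|\sin\alpha(h)|\gtrsim N^{-3/4}$, and \eqref{ptw} gives
\begin{equation}\label{far}
|\mathscr K'(t,h)|\lesssim N^{d'-1/10}.
\end{equation}
If $z\in\mathcal Z$ and $|h|\le N^{-3/4}$, then \eqref{beam} and \eqref{taylor} give
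\begin{equation}\label{near}
\mathscr K'(t,z+h)=\int_K\Theta(t,z+y_k)\,dk+O(N^{d'-1/2}),\qquad\Theta(t,y)=\sum_\lambda\varphi'(\lambda)^2d_\lambda e^{-itn_\lambda-i\lambda(y)} .
\end{equation}
Here $y_k$ is the projection of $\Ad(k)h$ to $\fa'$.

Let $t\notin\mathfrak M$. Apply Dirichlet's lemma and \eqref{Weyl}, with $R=N_1$, to the factor of $\Theta$ coming from $M_1$. Since $q(1+N_1^2|\beta|)\ge N^{4\vartheta/5}$, we get $|\Theta|\lesssim N^{d'-\vartheta/3}$. With \eqref{far} and \eqref{near}, this proves the claim off $\mathfrak M$.

Let $t=t_0+\beta\in\mathfrak M$, with $t_0=2\pi a/q$. The function $e^{-it_0n_\lambda-i\lambda(z)}$ is periodic modulo $q|\mathcal Z|\Lambda'$. Let $G(t_0,z)$ be its mean. Squaring and differencing, $|G|^2$ is at most the proportion of $\mu$ for which $\frac{2a}q\langle\mu,\Lambda'\rangle\subset\Z$. Hence
\[
|G(t_0,z)|\lesssim q^{-r'/2}\le q^{-1}.
\]
Also $G(0,0)=1$, and $G(0,z)=0$ for $z\ne0$.

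For $|y|\le N^{-3/4}$, the remaining factor $\varphi'(\lambda)^2d_\lambda e^{-i\beta n_\lambda-i\lambda(y)}$ varies by $O(N^{-1/2}\bN)$ across a period. Therefore $\Theta(t,z+y)=G(t_0,z)\Theta(\beta,y)+O(N^{d'-1/2})$. Use this for $t_0$ and for $0$, together with \eqref{far} and \eqref{near}. We find, for all $h$,
\[
\mathscr K'(t,h)=\sum_{z\in\mathcal Z}G(t_0,z)\mathscr K'(\beta,h-z)+O(N^{d'-1/10}).
\]
So we may take
\[
V(t)=e^{it\Delta_0}P_0^2\otimes\sum_zG(t_0,z)\mathcal A_ze^{i\beta\Delta'}P'^2 .
\]
Then \eqref{V} is clear for $p=2$. For $p=\infty$ it follows from \eqref{Weyl} on $M_0$, and from \eqref{BGT} and Lemma \ref{proj}(i) on $M'$. Interpolation gives the rest.
\end{proof}

The next lemma is a version of the divisor argument in \cite{Bou93}.

\begin{lem}\label{time}
Let $\vartheta$ be small in terms of $p_1>2$. Let $1\le Q\le2N^\vartheta$ and $N^{-2}\le T\le2N^{\vartheta-2}$. Convolution on $\T$ with the indicator of $\bigcup_{q\le Q}\bigcup_a\{|t-2\pi a/q|\le T\}$ maps $L^{p_1'}$ to $L^{p_1}$ with norm $O(Q^{1-c}T^{2/p_1})$, for some $c>0$.
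\end{lem}

\begin{proof}
Choose an integer $k$ with $p_2=\frac{2k}{k-1}<p_1$, and let $\vartheta\le\frac1{2k}$. Take a Schwartz function $b\ge1_{[-1,1]}$ whose Fourier transform has compact support. The indicator is at most
\[
F(t)=\sum_{q\le Q}\sum_{a\in\Z}b\big((t-2\pi a/q)/T\big).
\]
We have $|\hat F(n)|\lesssim TQ\,D(n)1_{|n|\lesssim1/T}$, where $D(n)$ counts the divisors $q\le Q$ of $n$. By the divisor bound,
\[
\sum_{|n|\lesssim1/T}D(n)^k\lesssim\sum_{q_1,\dots,q_k\le Q}\Big(\frac1{T\operatorname{lcm}(q_1,\dots,q_k)}+1\Big)\lesssim \frac{Q^\e}T+Q^k\lesssim \frac{Q^\e}T .
\]
Hence $\|\hat F\|_{\ell^k}\lesssim Q^{1+\e}T^{2/p_2}$. By the Hausdorff--Young and H\"older inequalities, this bounds the norm from $L^{p_2'}$ to $L^{p_2}$. The norm from $L^1$ to $L^\infty$ is at most $1$. Interpolation gives $Q^{(1+\e)p_2/p_1}T^{2/p_1}$.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Decompose $\mathfrak M$ dyadically, with $q\asymp Q$ and $|\beta|+N^{-2}\asymp T$. Apply \eqref{V} at $p_1$, Minkowski's inequality and Lemma \ref{time}. Convolution in time with $V$ then maps $L^{p_1'}(\T\times M)$ to $L^{p_1}(\T\times M)$ with norm
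\[
\lesssim N^{d(1-2/p_1)}\sum_{Q,T}Q^{-c}\,T^{2/p_1}(N^2T)^{-d(1/2-1/p_1)}\lesssim N^{d-2(d+2)/p_1}.
\]
The sum over $T$ converges because $p_1>p_c>2+\frac4d$.

Let $u=Sf$ and $\mathcal E=\{|u|>H\}$, and test $SS^*$ on $1_{\mathcal E}u/|u|$. This gives
\[
H^2|\mathcal E|^2\lesssim N^{d-2(d+2)/p_1}|\mathcal E|^{2/p_1'}+N^{d-\vartheta/3}|\mathcal E|^2 .
\]
So $|\mathcal E|\lesssim H^{-p_1}N^{dp_1/2-d-2}$ for $H\ge H_0:=CN^{d/2-\vartheta/6}$. Since $|u|\lesssim N^{d/2}$ and $p>p_1$, the set $\{|u|>H_0\}$ contributes $O(N^{dp/2-d-2})$ to $\int|u|^p$. By \eqref{three} at $p_c$, its complement contributes
\[
\lesssim H_0^{p-p_c}N^{dp_c/2-d-2+C\e}\lesssim N^{dp/2-d-2}
\]
when $\e$ is small.
\end{proof}

\section{Transference from the Maximal Torus}\label{s7}

We now prove Theorem \ref{Key}. Fix a real $\zeta_0\in C_c^\infty((1,1+\tau))$ with
\[
\int\zeta_0=1,\qquad\int y^n\zeta_0(y)\,dy=0\quad(1\le n<n_0).
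\]
Errors of size $N^{-\e n_0}$ are negligible, since $n_0$ is at our disposal.

In Sections \ref{s71}--\ref{s73}, $\Omega$ is a box with $\delta_i\ge1/L_{(i)}$ for all $i$, so that $1/L_\alpha\lesssim\delta_\alpha\le1$. The results will be applied to shifted boxes.

\subsection{An Adapted Norm}\label{s71}
Define widths and angles
\[
\omega_\alpha=(\delta_\alpha/L_\alpha)^{1/2},\qquad\theta_\alpha=(\delta_\alpha L_\alpha)^{-1/2}.
\]
Thus $\omega_\alpha=\delta_\alpha\theta_\alpha$ and $\omega_\alpha\theta_\alpha=1/L_\alpha$. Put on $\fu_{\mathbb C}$ the norm
\[
\|Y\|=\max_{j,\alpha}\big\{L_j|Y_{\fa_j}|,\ |Y_{\fp_\alpha}|/\omega_\alpha,\ |Y_{\fk_\alpha}|/\theta_\alpha,\ |Y_\fm|\big\}.
\]
All constants below are uniform in $N$, the $N_j$ and $\Omega$.

\begin{lem}\label{bracket}
We have $\|[Y,Y']\|\lesssim\|Y\|\|Y'\|$.
\end{lem}

\begin{proof}
Work in one factor and write $L=L_j$. Brackets with $\fm$ preserve each summand, and components in $\fm$ are bounded because $\omega_\alpha\le\theta_\alpha\lesssim1$. Brackets with $\fa$ require $\theta_\alpha/L\lesssim\omega_\alpha$ and $\omega_\alpha/L\lesssim\theta_\alpha$. Components in $\fa$ require $\omega_\alpha\theta_\alpha\lesssim1/L$. All of these hold.

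It remains to treat a root $\alpha''=\pm\alpha\pm\alpha'$. Each of $\delta_\alpha,\delta_{\alpha'},\delta_{\alpha''}$ is at most the sum of the other two. As all three are $\gtrsim1/L$, each is $\lesssim L$ times the product of the other two. This gives
\[
\omega_\alpha\omega_{\alpha'}\le\theta_\alpha\theta_{\alpha'}\lesssim\theta_{\alpha''},\qquad\theta_\alpha\omega_{\alpha'}\lesssim\omega_{\alpha''},
\]
as required.
\end{proof}

\begin{lem}\label{cartan}
There is $c>0$ with the following property. For each $h\in4\Omega$ there is a holomorphic $\fa_{\mathbb C}$-valued function $Y_h(X,Y,X')$, defined for $X,X'\in\fa^\perp_{\mathbb C}$ and $Y\in\fa_{\mathbb C}$ of norm less than $c$, such that $\|Y_h\|\lesssim1$ and $Y_h(0,Y,0)=Y$. For real arguments, $Y_h$ is real and
\[
e^{-X}e^{h+Y}e^{X'}\in Ke^{h+Y_h(X,Y,X')}K .
\]
\end{lem}

\begin{proof}
By Lemma \ref{bracket}, the Campbell--Hausdorff series converges, with uniform bounds, on a $\|\cdot\|$-ball of fixed radius. By \eqref{box} and $\omega_\alpha=\delta_\alpha\theta_\alpha$, the map $\mathsf R=\Ad(e^{-h})$ is bounded in this norm. Consider
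\[
\Psi(Z,Y,Z')=\log\big(e^{\mathsf RZ}e^Ye^{Z'}\big),\qquad Z\in\bigoplus\fk_\alpha,\quad Y\in\fa,\quad Z'\in\fk .
\]
Its differential at $0$ is $\mathsf RZ+Y+Z'$. The $\fp_\alpha$-component of this has length $|\sin\alpha(h)||Z_{\fk_\alpha}|\asymp\delta_\alpha|Z_{\fk_\alpha}|$. So the differential has a uniformly bounded inverse.

By Cauchy's estimates and the inverse function theorem, the complexification of $\Psi$ has a bounded holomorphic inverse on a ball of fixed radius, real on real points. Define $(Z,Y_h,Z')=\Psi^{-1}(\log(e^{-\mathsf RX}e^Ye^{X'}))$. Multiplying on the left by $e^h$ gives $e^{-X}e^{h+Y}e^{X'}=e^Ze^{h+Y_h}e^{Z'}$.
\end{proof}

\subsection{Averaging across a Tube}
Choose orthonormal coordinates in each $\fp_\alpha$. Let $\eta$ be the function on $\fa^\perp$ which is the product, over these coordinates, of the $L^1$-normalized dilates of $\zeta_0$ to the scales $N^{-\e}\omega_\alpha$. Then $\|\eta\|_1\lesssim1$, and $\|X\|\lesssim N^{-\e}$ on its support. Put
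\[
v_\lambda^\eta=\int\pi_\lambda(e^X)v_\lambda\,\eta(X)\,dX .
\]

\begin{prop}\label{tube}
Let $\lambda$ be admissible.\\
(i) For $h\in\Omega$, the difference $\phi_\lambda(h)-\langle\pi_\lambda(e^h)v^\eta_\lambda,v^\eta_\lambda\rangle$ is negligible.\\
(ii) If $F\ge0$ is $K$-biinvariant and $X,X'\in\operatorname{supp}\eta$, then
\[
\int_{3\Omega}F(e^{-X}e^he^{X'})\,dh\lesssim J_\Omega^{-1}\int_UF .
\]
(iii) $\|v_\lambda^\eta\|^2\lesssim N^{C\e}(\bN J_\Omega)^{-1/2}$.
\end{prop}

\begin{proof}
(i) We have
\begin{equation}\label{coef}
\langle\pi_\lambda(e^h)v^\eta_\lambda,v^\eta_\lambda\rangle=\iint\phi_\lambda(e^{-X}e^he^{X'})\eta(X)\eta(X')\,dX\,dX' .
\end{equation}
By Lemma \ref{cartan}, the spherical function in the integral equals $\phi_\lambda(h+Y_h(X,0,X'))$. Every frequency $\mu$ of $\phi_\lambda$ has $|\mu_j|\lesssim N_j\le L_j$, so $|\mu(Y_h)|\lesssim1$. Hence this function is holomorphic and bounded for $\|X\|,\|X'\|<c$. Taylor's formula and the moment conditions show that \eqref{coef} equals $\phi_\lambda(h)+O(N^{-\e n_0})$.

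(ii) Cover $3\Omega$ by $\|\cdot\|$-balls of a small fixed radius whose doubles have bounded overlap and lie in $4\Omega$. This is possible because $\delta_i\ge1/L_{(i)}$. On the ball centred at $h$, the map $Y\mapsto Y_h(X,Y,X')$ is within $O(N^{-\e})$ of the identity in $C^1$, by Cauchy's estimates. So it is injective, has Jacobian $\asymp1$, and maps into the doubled ball. The integral is therefore $\lesssim\int_{4\Omega}F(e^h)\,dh$, and \eqref{int} and \eqref{box} finish the proof.

(iii) Both sides factor over the $M_j$, so consider one factor with $j\ge1$. If $N_j=1$ the bound is trivial. Otherwise $\xi_0=\lambda_j/N_j$ lies in a fixed compact subset of the open chamber.

Apply \eqref{beam} and \eqref{taylor} to \eqref{coef} at $h=0$. Since $\omega_\alpha^2\le1/L_j$, the remainder $R$ is bounded on the complex region $\|X\|,\|X'\|\le1$. For each $k$, the integral over $(X,X')$ is therefore $O(1)$. By integration by parts in $X$, it is negligible unless $|(\Ad(k^{-1})\lambda_j)_{\fp_\alpha}|\le N^{2\e}/\omega_\alpha$ for all $\alpha$. So it suffices to prove that
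\begin{equation}\label{meas}
\big|\{k:\ |(\Ad(k)\xi_0)_{\fp_\alpha}|\le u_\alpha\text{ for all }\alpha\}\big|\lesssim\prod_\alpha u_\alpha^{m_\alpha},\qquad u_\alpha=N^{5\e/2}(N_j\delta_\alpha)^{-1/2}.
\end{equation}

Let $c_1>0$ be small, and let $\Sigma'$ consist of the roots in the $\Z$-span of $\{\alpha:u_\alpha\ge c_1\}$. By subadditivity of $|\sin|$, every $\alpha\in\Sigma'$ has $u_\alpha\gtrsim c_1$. The space $\mathfrak l=\fu_0+\sum_{\alpha\in\Sigma'}\fu_\alpha$ is a subalgebra. Let $\mathfrak q=\bigoplus_{\alpha\notin\Sigma'}\fp_\alpha$.

We claim that $k\mapsto(\Ad(k)\xi_0)_{\mathfrak q}$ is a submersion at each of its zeros. At a zero, $\xi=\Ad(k)\xi_0$ lies in $\mathfrak l\cap\fp$. So it lies in a maximal abelian subspace of $\mathfrak l\cap\fp$, which has dimension $r_j$. As $\xi$ is regular, this subspace is its whole centralizer in $\fp$. The tangent space $[\fk,\xi]$ of the orbit is the orthogonal complement of that centralizer, so it contains $\mathfrak q$. This proves the claim.

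There are finitely many possible $\Sigma'$. By compactness, the image of Haar measure under the map has bounded density on a fixed neighbourhood of $0\in\mathfrak q$. For $c_1$ small, the measure in \eqref{meas} is therefore $\lesssim\prod_{\alpha\notin\Sigma'}u_\alpha^{m_\alpha}\lesssim\prod_\alpha u_\alpha^{m_\alpha}$.
\end{proof}

\begin{exmp}
On $\mathbb S^2$, a box is an arc at distance about $\delta$ from a pole. Up to powers of $N^\e$, the tube has width $(\delta/N)^{1/2}$ and sees a proportion $(N\delta)^{-1/2}$ of the directions at frequency $N$. Parts (i) and (iii) then give the classical bound $(N\delta)^{-1/2}$ for the Legendre polynomial.
\end{exmp}

\subsection{The Transference Inequality}\label{s73}
For $\gamma$ supported in $\T\times\Omega$, let $[\gamma]_p$ be the norm of convolution with $\gamma$ from $L^{p'}(\T\times A)$ to $L^p(\T\times A)$.

\begin{prop}\label{transfer}
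Let $\gamma$ be supported in $\T\times\Omega$, with $\|\gamma\|_\infty\lesssim N^d$. For $2\le p<\infty$, up to a negligible error,
\[
\|P\mathbf T_\gamma P\|_{L^{p'}\to L^p}\lesssim N^{C\e}\,[\gamma]_p\,J_\Omega^{-(1-2/p)}(\bN J_\Omega)^{-1/p}.
\]
\end{prop}

\begin{proof}
For functions $F_1,F_2$ on $\T\times M$, define functions on $\T\times U$ by
\[
G_i(t,g)=\int(PF_i)(t,ge^Xo)\,\eta(X)\,dX .
\]
By Schur orthogonality, $\int_UG_1(t',ge^h)\overline{G_2(t,g)}\,dg$ is the pairing of $PF_1(t')$ and $PF_2(t)$ through the spectral multiplier \eqref{coef}. There are polynomially many admissible $\lambda$, and each projection onto $\mathcal H_\lambda$ has $L^1\to L^\infty$ norm $d_\lambda$. So Proposition \ref{tube}(i) gives, up to a negligible multiple of $\|F_1\|_1\|F_2\|_1$,
\[
\langle P\mathbf T_\gamma PF_1,F_2\rangle=\iiint\gamma(t-t',h)\int_UG_1(t',ge^h)\overline{G_2(t,g)}\,dg\,dh\,dt'\,dt .
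\]

Let $B$ be the translate of $\Omega$ centred at $0$. Replace $g$ by $ge^b$, average over $b\in B$, and put $b'=b+h\in2\Omega$. The right side becomes
\[
\frac1{|B|}\int_U\bigg(\int_{\T\times B}\int_{\T\times2\Omega}\gamma(t-t',b'-b)\,G_1(t',ge^{b'})\,\overline{G_2(t,ge^b)}\bigg)dg .
\]
For fixed $g$ this is a convolution on the torus, since $3\Omega$ embeds in $A$. It is therefore at most $[\gamma]_p\,\mathcal B_{p'}$, where
\[
\mathcal B_q=\frac1{|B|}\int_U\|G_1(t',ge^{b'})\|_{L^q(\T\times2\Omega)}\,\|G_2(t,ge^b)\|_{L^q(\T\times B)}\,dg .
\]

For $q=2$, use Cauchy--Schwarz, the invariance of $dg$, Schur orthogonality and Proposition \ref{tube}(iii):
\[
\mathcal B_2\lesssim\|G_1\|_{L^2(\T\times U)}\|G_2\|_{L^2(\T\times U)}\lesssim N^{C\e}(\bN J_\Omega)^{-1/2}\|F_1\|_2\|F_2\|_2 .
\]

For $q=1$, put
\[
F(x)=\iint\!\!\int_U|PF_1(t',gxo)|\,|PF_2(t,go)|\,dg\,dt\,dt',\qquad x\in U.
\]
This function is $K$-biinvariant, and $\int_UF=\|PF_1\|_1\|PF_2\|_1$. Since $b'-b\in3\Omega$, Proposition \ref{tube}(ii) and Lemma \ref{proj}(i) give
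\[
\mathcal B_1\le\iint\int_{3\Omega}F(e^{-X}e^he^{X'})\,dh\,|\eta(X)\eta(X')|\,dX\,dX'\lesssim J_\Omega^{-1}\|F_1\|_1\|F_2\|_1 .
\]

Now $|B|\mathcal B_q$ is the norm of $G_1(t',ge^{b'})G_2(t,ge^b)$ in
\[
L^1\big(U;\,L^q(\T\times2\Omega\times\T\times B)\big),
\]
and this product is bilinear in $(F_1,F_2)$. Bilinear complex interpolation \cite[Theorems 4.4.1 and 5.1.2]{BL76}, with weight $2/p$ on $q=2$, gives the stated bound for $\mathcal B_{p'}$.
\end{proof}

\subsection{Frequency Localization of Spherical Functions}
From now on $\Omega$ is an arbitrary box. For $\mu=\sum\mu_i\,dy_i$, put $|\mu|_\Omega=\max_i\delta_i|\mu_i|$.

\begin{lem}\label{local}
Let $|\lambda|\lesssim N$ and $D=\min_{w\in W}|\mu-w\lambda|_\Omega\ge1$. Then for all $n$,
\[
\Big|\int\chi_\Omega J\phi_\lambda e^{-i\mu(h)}\,dh\Big|\lesssim_nN^C|\Omega|D^{-n},
\]
with $C$ independent of $n$.
\end{lem}

\begin{proof}
The point $\lambda+\rho$ is regular. By Chevalley's theorem, the polynomials $q-q(\lambda+\rho)$, with $q$ invariant, generate the ideal of its $W$-orbit. Let $q_w$ be Lagrange interpolation polynomials for this orbit. By \eqref{cher}, the functions $E_w=q_w(T)\phi_\lambda$ satisfy
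\[
\phi_\lambda=\sum_wE_w,\qquad T_\xi E_w=\langle w(\lambda+\rho),\xi\rangle E_w .
\]
The points of the orbit are $\gtrsim1$ apart, so the $q_w$ can be chosen of bounded degree with coefficients $O(N^C)$. Also $T_\xi e^{i\mu}$ is a sum of characters with frequencies in $\operatorname{conv}(W\mu)$ and total coefficient $O(|\xi|(1+|\mu|))$. Hence $\|E_w\|_\infty\lesssim N^C$.

Fix $w$, and let $\Phi(h)=(E_w(w'h))_{w'\in W}$. For $\xi$ in the centred box $B$, the eigenvalue equations take the form
\[
\partial_\xi\Phi=(i\mathsf D+\mathsf A(h))\Phi .
\]
Here $\mathsf D$ is constant and diagonal, with entries in $(W\lambda)(\xi)$. The entries of $\mathsf A$ are combinations of bounded constants and the functions $\alpha(\xi)/(1-e^{-2i\alpha(h)})$, where $\alpha$ is a root. By \eqref{box}, these are bounded on $\Omega$, with all derivatives in the variables $y_i/\delta_i$. The same holds for $\chi_\Omega J$.

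Choose $\xi\in B$ with $|(\mu-w'\lambda)(\xi)|\gtrsim D$ for all $w'$; a random $\xi$ works with positive probability. Then $\mathsf M=i(\mathsf D-\mu(\xi))$ has inverse $O(1/D)$. For a smooth row vector $b$ supported in $\Omega$,
\[
\int b\,\Phi\,e^{-i\mu}=-\int\big(\partial_\xi b\,\mathsf M^{-1}+b\,\mathsf M^{-1}\mathsf A\big)\Phi\,e^{-i\mu}.
\]
Iterating $n$ times proves the lemma.
\end{proof}

\subsection{Proof of the Key Estimate}
Define a function on $\fa$, with unit integral, by
\[
\zeta(h)\,dh=\prod_iL_{(i)}\zeta_0(L_{(i)}y_i)\,dy_i,
\]
where the linear parts of the coordinates are used. Then $\|\zeta\|_1\lesssim1$ and $\Omega+\operatorname{supp}\zeta\subset\bar\Omega$. The frequencies of an admissible $\phi_\lambda$ satisfy $|\mu_j|\lesssim N^{-\e}L_j$. So the moment conditions give
\begin{equation}\label{shift}
\int\phi_\lambda(h+h')\zeta(h')\,dh'=\phi_\lambda(h)+O(N^{-\e n_0}),\qquad h\in\fa .
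\end{equation}
This lets us move a box away from the walls.

\begin{proof}[Proof of Theorem \ref{Key}]
(i) On $\bar\Omega$ the bound follows from Proposition \ref{tube}(i) and (iii). It passes to $\Omega$ by \eqref{shift}.

(ii) Let $\gamma=\chi_\Omega J\mathscr K$ and $Y=(\bN\bar J)^{1/2}$. We first prove that
\begin{equation}\label{torus}
[\gamma]_p\lesssim N^{C\e}\,Y\,(\bar\delta_1\bar\delta_2)^{1-(r+2)\nu}.
\end{equation}
Expand $\gamma$ in a Fourier series on $A$:
\[
\gamma(t,h)=\sum_{\lambda}\sum_{\mu\in\Lambda}c(\lambda,\mu)\,e^{-itn_\lambda-i\mu(h)}.
\]
We have $d_\lambda\lesssim\bN$, and $J\lesssim\bar J$ on $\Omega$. So (i) gives
\[
|c(\lambda,\mu)|\lesssim N^{C\e}Y|\Omega| .
\]
For $D\ge1$, there are $O(D^r/|\Omega|)$ points $\mu'\in\Lambda$ with $|\mu'|_\Omega\le D$. By Lemma \ref{local}, we may therefore keep only the terms with $\mu=w\lambda+\mu'$, where $w\in W$ and $|\mu'|_\Omega\le N^\e$. The rest are negligible in total. If $\mu$ has several such representations, we choose one.

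\emph{The endpoint $p=2+\frac4r$.} Fix $w$ and $\mu'$. Since $n_\lambda=|w\lambda|^2+2\langle w\lambda,w\rho\rangle$, the sum over $\lambda$ is supported in frequency on a paraboloid, up to a modulation and a Galilean shift. By \eqref{BD} and its dual, convolution with this sum has norm $\lesssim N^{2\e}\sup|c|$. Summing over the $O(N^{r\e}/|\Omega|)$ pairs $(w,\mu')$ gives \eqref{torus}.

\emph{The endpoint $p=2$.} The norm is comparable to the largest space-time Fourier coefficient. So we fix $n$, $\mu$ and $w$, and count the admissible $\lambda$ with $n_\lambda=n$ and $|w\lambda-\mu|_\Omega\le N^\e$.

The coordinates of $w\lambda$ in the basis $dy_i$ are rationals with bounded denominators. There are $O(N^{r\e}\prod_{i\ge3}\delta_i^{-1})$ choices for all but the first two. Once these are fixed, complete the square in $n_\lambda=n$ and clear denominators. The equation then represents an integer of size $O(N^2)$ by a fixed positive definite integral binary form, which has $O(N^\e)$ solutions. Hence
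\[
[\gamma]_2\lesssim N^{C\e}Y|\Omega|\prod_{i\ge3}\delta_i^{-1}\lesssim N^{C\e}Y\bar\delta_1\bar\delta_2 .
\]
The Riesz--Thorin theorem now gives \eqref{torus} for all $2\le p\le2+\frac4r$.

Finally, let $\bar\gamma=\gamma*\zeta$, convolving in $h$. It is supported in $\T\times\bar\Omega$, and $[\bar\gamma]_p\lesssim[\gamma]_p$. By \eqref{shift}, the operator $P(\mathbf T_\gamma-\mathbf T_{\bar\gamma})P$ is negligible. Proposition \ref{transfer} for $\bar\Omega$ and \eqref{torus} yield
\[
\|P\mathbf T_\gamma P\|_{L^{p'}\to L^p}\lesssim N^{C\e}(\bN\bar J)^{\frac12-\frac1p}\,\bar J^{-(1-\frac2p)}\,(\bar\delta_1\bar\delta_2)^{1-(r+2)\nu},
\]
which is the claim.
\end{proof}

\section{Sharpness}\label{s8}

We prove the lower bounds in Theorems \ref{Main} and \ref{Unbal}. Both examples are standard; see \cite{Mar16,Zha23} for the second. By time translation, assume that $0$ is interior to $I$.

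\subsection{Focusing Solutions}
Let $f=\sum d_\lambda\phi_\lambda$, summed over the $\lambda\in\Lambda^+$ with $|\lambda|\le N$ and all $\lambda_j\in\mathcal C_j$. Then $\|f\|_2^2=\sum d_\lambda\asymp N^d$. For $|t|\le cN^{-2}$ and $\operatorname{dist}(x,o)\le cN^{-1}$, each $e^{-itn_\lambda}\phi_\lambda(x)$ is within $\frac12$ of $1$. So $|e^{it\Delta}f|\gtrsim N^d$ there, and \eqref{Str} forces $s\ge\frac d2-\frac{d+2}p$.

\subsection{Gaussian Beams}
Fix $\lambda_*\in\Lambda^+$ with each component $j\ge1$ interior to $\mathcal C_j$. Let $\lambda=N\lambda_*$ and $f=\psi_\lambda$, so that $|e^{it\Delta}f|=|f|$.

We have $|\psi_\lambda(e^he^X)|=|\psi_\lambda(e^X)|$ for $h\in\fa$. By \eqref{taylor}, this is $\gtrsim1$ for $X\in\fa^\perp$ with $|X|\le N^{-1/2}$. Hence $\|f\|_p\gtrsim N^{-m/p}$.

By Schur orthogonality, $\|f\|_2^{-2}=d_\lambda|\langle v_\lambda,v_\lambda^+\rangle|^2$. The second factor is the coefficient of $e^{i\lambda}$ in $\phi_\lambda$, which is the value of Harish-Chandra's $\mathbf c$-function at $-i(\lambda+\rho)$. It is $\asymp N^{-m}$ by the Gindikin--Karpelevich formula \cite[Chapter IV]{Hel84}. Since $d_\lambda\asymp N^{2m}$, we get $\|f\|_2\asymp N^{-m/2}$. So \eqref{Str} forces $s\ge m\nu$.

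This completes the proofs of Theorems \ref{Main} and \ref{Unbal}. \qed

\begin{exmp}\label{ex}
Let $M=\mathbb S^n\times\mathbb S^{n'}$ with $n'\ge2$ and $n>n'+4$. Take the product of a zonal harmonic on the first factor and a Gaussian beam on the second, both of degree $N$. It forces $s\ge n\nu-\frac12+\frac{n'-1}2\nu$. At $p=p_c$ we have $\nu=\frac2{n+n'+6}$, and this lower bound exceeds $\sigma(p_c)$. So Theorem \ref{Main} is false on these unbalanced spaces.
\end{exmp}

\end{document}
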